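\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Tree modules for imaginary roots built by universal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ringel conjectured that every root of a quiver is the dimension vector of an indecomposable tree module. We prove this for the roots obtained from a Schur root $\alpha$ by any number of two-sided universal extension functors, provided that those exceptional modules which have no extensions with the previously used ones do not have dimension vector $\leq\alpha$. The main tool is an existence theorem for tree modules with prescribed vanishing of homomorphisms from and to rigid modules.
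\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{}
By Kac's theorem \cite{Kac}, the dimension vectors of the indecomposable representations of a quiver are the positive roots of the associated Kac--Moody algebra. The theorem does not say what these representations look like. The matrices of an indecomposable representation of total dimension $n$ have at least $n-1$ non-zero entries. If this bound is attained in some basis, the entries are the edges of a tree, and one speaks of a \textit{tree module}. Ringel conjectured that every positive root is the dimension vector of an indecomposable tree module \cite[Problem 9]{RinHist}.

\subsection{}
The conjecture was proved for real Schur roots by Ringel \cite{RinTree}, and for generalized Kronecker quivers and imaginary Schur roots by Weist \cite{WeiKr,WeiTree}. The paper \cite{WeiTree} also treats isotropic roots. For counting problems and normal forms related to tree modules see \cite{Kin,KW}.

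The standard way to leave the set of Schur roots is Ringel's universal extension functor $\sigma_S$ \cite{RinRefl}. It is attached to an exceptional module $S$ and is defined on the modules $X$ with
\begin{equation}\label{orth}
\Hom(S,X)=0=\Hom(X,S).
\end{equation}
It takes indecomposable tree modules to indecomposable tree modules \cite{Wie,WeiTree}. This settles the conjecture for the real roots obtained in this way from real Schur roots.

For an imaginary Schur root the same recipe, proposed in \cite{WeiTree} and developed in \cite{WeiRec}, meets an obstacle. One needs a \textit{tree} module satisfying (\ref{orth}). There are only finitely many tree modules in each dimension, so knowing (\ref{orth}) for a general module says nothing about them. Every further functor imposes a further open condition. For the construction of families of indecomposables for non-Schur roots of three-vertex quivers see \cite{FW}.

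\subsection{}
The goal of this paper is to overcome this obstacle. Theorem \ref{mainth} gives an indecomposable tree module for the root obtained from a Schur root $\alpha$ by a sequence of two-sided functors $\sigma_{S_1},\dots,\sigma_{S_r}$. Here $r$, the acyclic quiver and the characteristic are arbitrary. There is one restriction: if $S_j$ has no extensions with $S_1,\dots,S_{j-1}$, we require $\dv S_j\not\leq\alpha$. For a given $\alpha$ only finitely many exceptional modules violate this inequality. The resulting roots are imaginary whenever $\alpha$ is, and the endomorphism algebra of the tree module grows at every step.

We deduce this from Theorem \ref{condth}, which produces tree modules in intersections of torsion and torsion-free classes defined by rigid modules. Its case with no conditions is the existence theorem of Ringel and Weist for Schur roots.

We do not prove Ringel's conjecture in general. Not every root is reached by universal extension functors \cite{WieRem}, and the example in Section \ref{sharp} shows that our method needs a restriction on small $S_j$. We also leave aside the second half of Ringel's problem, which asks for more than one tree module for each imaginary root.

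\subsection{}
The paper is organized as follows. Section \ref{bassec} recalls standard facts, and Section \ref{ressec} states the two theorems.

In Section \ref{stabsec} we construct stable tree modules, and in Section \ref{gluesec} we glue them. Both arguments are versions of the reduction algorithm for matrix problems \cite{Bel,CB,Ser}. The first combines it with the projectivity of the quotient of the stable locus by a Borel subgroup.

The theorems are proved in Sections \ref{condsec} and \ref{towersec}. The last section contains examples.

\section{Basic facts about tree modules}\label{bassec}
\subsection{}
Let $k$ be an algebraically closed field and let $Q$ be a finite quiver without oriented cycles. A \textit{module} is a finite dimensional representation of $Q$ over $k$. Dimension vectors are compared componentwise. We write $R(\alpha)$ for the vector space of representations of dimension $\alpha$, and $\Ext$ for $\Ext^1$.

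The spaces $\Hom(X,Y)$ and $\Ext(X,Y)$ are the kernel and the cokernel of the map
\begin{equation}\label{cplx}
\bigoplus_{i}\Hom_k(X_i,Y_i)\longrightarrow\bigoplus_{a:i\to j}\Hom_k(X_i,Y_j),\qquad f\mapsto(Y_af_i-f_jX_a)_a .
\end{equation}
Thus the Euler form $\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext(X,Y)$ depends only on the dimension vectors. We will often use that $\Ext(X,Y)$ maps onto $\Ext(X',Y')$ if $X'$ is a submodule of $X$ and $Y'$ is a quotient of $Y$.

A vector $\alpha$ is a \textit{Schur root} if the general module of dimension $\alpha$ is indecomposable. An indecomposable module $S$ is \textit{exceptional} if $\Ext(S,S)=0$. In this case $\End(S)=k$, and $S$ is determined by its dimension vector.

\subsection{}
Choose a basis in each space $X_i$. The \textit{coefficient quiver} of $X$ has the basis vectors as vertices and one arrow for each non-zero matrix entry. The module $X$ is a \textit{tree module} if this quiver is a tree for some choice of bases. Exceptional modules are tree modules \cite{RinTree}.

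Let $A$ and $B$ be tree modules with such bases fixed. We call a class in $\Ext(B,A)$ \textit{elementary} if it is represented in (\ref{cplx}) by a single matrix unit. The following observation is used in \cite{RinTree,Wie,WeiTree}.

\begin{Lemma}\label{elem}
The elementary classes span $\Ext(B,A)$. If all $n$ components of an extension
$$
0\to A^n\to X\to B\to0\qquad\textrm{or}\qquad 0\to A\to X\to B^n\to 0
$$
are elementary, then $X$ is a tree module.
\end{Lemma}
\begin{proof}
Matrix units span the target of (\ref{cplx}). The coefficient quiver of $X$ is obtained from one tree by attaching $n$ other trees, each by a single arrow.
\end{proof}

\begin{Definition}
A \textit{saturated forest} is a direct sum $X_1\oplus\dots\oplus X_m$ of indecomposable tree modules with $\Ext(X_i,X_j)=0$ for all $i\neq j$.
\end{Definition}

\begin{Lemma}\label{schur}
A saturated forest whose dimension vector is a Schur root is an indecomposable tree module.
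\end{Lemma}
\begin{proof}
This is the usual argument for the canonical decomposition. Suppose that $X=X'\oplus X''$ with non-zero summands of dimensions $\alpha',\alpha''$ and no extensions between them. By (\ref{cplx}), the base change map
$$
GL(\alpha'+\alpha'')\times R(\alpha')\times R(\alpha'')\to R(\alpha'+\alpha'')
$$
has surjective differential at $(1,X',X'')$. Hence the general module is decomposable.
\end{proof}

\subsection{}
A \textit{weight} is a real linear function $\theta$ of the dimension vector. A module $X$ is \textit{$\theta$-semistable} if $\theta(X)=0$ and $\theta(N)\leq0$ for all submodules $N$. These modules form an abelian category closed under extensions and direct summands. Its simple objects are called \textit{stable}.

For a fixed dimension vector $\gamma$ we may replace $\theta$ by an integral weight with the same signs on the vectors between $0$ and $\gamma$. By \cite{King}, the semistable locus of $R(\gamma)$ is therefore open and has a projective good quotient by $GL(\gamma)$.

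\section{Statement of the results}\label{ressec}
\subsection{}
Let $S$ be exceptional and let $X$ satisfy (\ref{orth}). Put
$$
a=\dim\Ext(S,X),\qquad b=\dim\Ext(X,S).
$$
A basis of $\Ext(X,S)$ and a basis of $\Ext(S,X')\cong\Ext(S,X)$ define the extensions
\begin{equation}\label{sigma}
0\to S^b\to X'\to X\to0,\qquad 0\to X'\to\sigma_SX\to S^a\to0 .
\end{equation}
The module $X''=\sigma_SX/S^b$ is an extension $0\to X\to X''\to S^a\to 0$. By construction
\begin{equation}\label{univ}
\Ext(X',S)=0=\Ext(S,X'').
\end{equation}
The dimension vector of $\sigma_SX$ is the image of $\dv X$ under the reflection $s_S$ in the root $\dv S$. Ringel \cite{RinRefl} proved that $\sigma_SX$ is indecomposable if $X$ is, and that
$$
\dim\End(\sigma_SX)=\dim\End(X)+ab.
$$
We call the step \textit{two-sided} if $ab\neq0$. These are exactly the steps which create new endomorphisms. For such a step $S$ is both a submodule and a quotient of $\sigma_SX$.

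\begin{Definition}
A sequence of exceptional modules $S_1,\dots,S_r$ is a \textit{tower} over $\alpha$ if, for some module $X_0$ of dimension $\alpha$, all the steps $X_j=\sigma_{S_j}X_{j-1}$ are defined and two-sided. The term $S_j$ is \textit{unlinked} if $\Ext(S_i,S_j)=0=\Ext(S_j,S_i)$ for all $i<j$.
\end{Definition}

Repetitions among the $S_j$ are allowed. Our main result is the following.

\begin{Theorem}\label{mainth}
Let $S_1,\dots,S_r$ be a tower over a Schur root $\alpha$. Assume that $\dv S_j\not\leq\alpha$ for every unlinked term $S_j$. Then there is an indecomposable tree module of dimension $s_{S_r}\cdots s_{S_1}(\alpha)$.
\end{Theorem}

For instance, if there is a non-zero extension, in either direction, between any two consecutive terms, then the only assumption is $\dv S_1\not\leq\alpha$.

\subsection{}
The open conditions which appear in the proof have the following form.

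\begin{Definition}
A \textit{system of conditions} consists of modules $T_1,\dots,T_r$ and $P_1,\dots,P_r$ such that
\begin{equation}\label{semi}
\Ext(T_i,T_j)=0=\Ext(P_j,P_i)\qquad\textrm{for } i\geq j.
\end{equation}
A module $X$ \textit{satisfies} the system if $\Hom(T_j,X)=0=\Hom(X,P_j)$ for all $j$. A \textit{conflict} is the image of a non-zero map $T_i\to P_j$.
\end{Definition}

\begin{Theorem}\label{condth}
Suppose that a system of conditions is satisfied by some module of dimension $\alpha$ and has no conflict of dimension $\leq\alpha$. Then it is satisfied by a saturated forest of dimension $\alpha$. In particular, if $\alpha$ is a Schur root, it is satisfied by an indecomposable tree module of dimension $\alpha$.
\end{Theorem}

\section{Stable tree modules}\label{stabsec}
\subsection{}
\begin{Proposition}\label{stable}
Suppose that $\theta$-semistable modules of dimension $\gamma\neq 0$ exist and that all of them are stable. Then one of them is a tree module.
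\end{Proposition}
\begin{proof}
Let $R=R(\gamma)$ and $G=GL(\gamma)$. For $Y\subset R$ we write $Y^s$ for the set of stable points of $Y$. Let $\mathfrak b$ be the algebra of tuples of upper triangular matrices. Its group of units is a Borel subgroup $B=D\ltimes U$ of $G$, where $D$ is the diagonal torus and $U$ is the unipotent radical.

List the matrix entries $e_1,\dots,e_n$ on $R$ so that the difference (row number)$\,-\,$(column number) weakly decreases. Then each subspace
$$
R_j=\{e_1=\dots=e_j=0\}
$$
is preserved by left and right multiplication by $\mathfrak b$.

We construct points $x_0=0,x_1,\dots,x_n$ of $R$, where $x_j$ has its non-zero entries among $e_1,\dots,e_j$. Put $A_j=x_j+R_j$. Let $B_j\subset B$ be the stabilizer of $A_j$, let $D_j\subset D$ be the stabilizer of $x_j$, and let $U_j=U\cap B_j$. We require:

($\star$) the coefficient quiver of $x_j$ has no cycles, oriented or not, and $B_j=D_j\ltimes U_j$;

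($\star\star$) the set $A_j^s$ is non-empty and $B\cdot A_j^s$ is closed in $R^s$.

\noindent
Both hold for $j=0$. Suppose that they hold for some $j<n$.

As a group scheme, $B_j$ is the group of units of the algebra $\{b\in\mathfrak b: bx_j-x_jb\in R_j\}$. So $B_j$ is smooth and $U_j$ is connected. The orbit of $x_j$ in $R/R_j$ is thus isomorphic to $B/B_j$, and its preimage in $R$ is
\begin{equation}\label{bundle}
B\cdot A_j\cong B\times_{B_j}A_j .
\end{equation}
The group $B_j$ acts on the affine line $A_j/R_{j+1}$ with coordinate $e=e_{j+1}$. Here $U_j$ acts by translations and $D_j$ multiplies $e$ by a character $\chi$. This character is non-trivial exactly when the entry $e$ joins two different components of the coefficient quiver of $x_j$.

\underline{Case 1}: $U_j$ acts non-trivially. Then it acts transitively. Put $x_{j+1}=x_j$. We have $B\cdot A_{j+1}=B\cdot A_j$, and $B_{j+1}$ is the stabilizer of $e=0$ in $B_j$, which contains $D_j$. Both properties follow.

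\underline{Case 2}: $U_j$ acts trivially and $e$ has a zero on $A_j^s$. Put $x_{j+1}=x_j$. Then $B_{j+1}=B_j$ and $A_{j+1}^s$ is non-empty. By (\ref{bundle}), $B\cdot A_{j+1}$ is closed in $B\cdot A_j$.

\underline{Case 3}: $U_j$ acts trivially and $e$ has no zero on $A_j^s$. We claim that $\chi\neq1$. Otherwise, by (\ref{bundle}), $e$ extends to a $B$-invariant regular function $f$ on $B\cdot A_j^s$. Its graph $\Gamma$ is closed in $R^s\times\mathbb P^1$ by ($\star\star$). As $\Gamma$ is $B$-stable and $G/B$ is complete, $G\cdot\Gamma$ is closed too. Its image in $(R^s/\!\!/G)\times\mathbb P^1$ is closed because the quotient is good. The projection of this image to $\mathbb P^1$ is closed because $R^s/\!\!/G$ is projective. This projection is the set of values of $f$. It misses $\infty$, so it is finite. But $A_j^s$ is dense in $A_j$, and so $e$ takes infinitely many values on it. This contradiction proves the claim.

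Let $x_{j+1}$ be obtained from $x_j$ by setting $e=1$. The new arrow joins two different components, $B_{j+1}=\ker\chi\ltimes U_j$, and $B\cdot A_{j+1}^s=B\cdot A_j^s$. Again both properties follow.

Finally $A_n=\{x_n\}$, so $x_n$ is stable and hence indecomposable. Its coefficient quiver is therefore connected, and it is a tree by ($\star$).
\end{proof}

\subsection{}
\begin{Lemma}\label{ssforest}
Suppose that there is a $\theta$-semistable module of dimension $\beta\neq0$, and that all dimension vectors $\gamma\leq\beta$ with $\theta(\gamma)=0$ are proportional to $\beta$. Then there is a $\theta$-semistable saturated forest of dimension $\beta$.
\end{Lemma}
\begin{proof}
Write $\beta=\gamma_1+\dots+\gamma_n$ as a sum of dimension vectors of non-zero semistable modules, with $n$ as large as possible. Then all semistable modules of dimension $\gamma_i$ are stable. Proposition \ref{stable} gives stable tree modules $L_i$ of dimension $\gamma_i$.

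The space $\Hom(L_i,L_j)$ is one-dimensional if $L_i\cong L_j$ and zero otherwise, and $\langle L_i,L_j\rangle$ has the sign of $\langle\beta,\beta\rangle$. If this sign is positive, all $\Ext(L_i,L_j)$ vanish and we take $\bigoplus L_i$.

Otherwise $\Ext(L_i,L_j)\neq0$ if and only if $L_i\cong L_j$ or $\langle\beta,\beta\rangle<0$. This is an equivalence relation on the indices. It suffices to assemble each class, say $L_1,\dots,L_m$, into one indecomposable tree module.

Put $V_0=0$ and $V_1=L_1$. Define $0\to V_{i-1}\to V_i\to L_i\to0$ by an elementary class which is not killed by the surjection
$$
\Ext(L_i,V_{i-1})\to\Ext(L_i,L_{i-1}).
$$
Then $V_i$ is a tree module, and $V_i/V_{i-2}$ is a non-split extension. By induction, $V_{i-1}$ is the only maximal subobject of $V_i$ in the semistable category. Indeed, a map from $V_i$ to a stable module which is non-zero on $V_{i-1}$ would vanish on $V_{i-2}$ and split $V_i/V_{i-2}$. Hence $V_m$ is indecomposable.
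\end{proof}

\section{Gluing of forests}\label{gluesec}
\subsection{}
This section is devoted to the proof of the following statement.

\begin{Proposition}\label{glue}
Let $A$ and $B$ be saturated forests with $\Hom(A,B)=0=\Ext(A,B)$. Then there is an exact sequence $0\to A\to X\to B\to0$ in which $X$ is a saturated forest.
\end{Proposition}

Put $\Lambda=\End(A)\times\End(B)$ and $M=\Ext(B,A)$. We make $M$ a $\Lambda$-bimodule by $(a,b)\xi=a\xi$ and $\xi(a,b)=\xi b$, and we write $[\lambda,\xi]=\lambda\xi-\xi\lambda$.

Let $X_\xi$ be the middle term of $\xi\in M$. Since $\Hom(A,B)=0$, the algebra $\End(X_\xi)$ maps onto $\{\lambda:[\lambda,\xi]=0\}$ with nilpotent kernel. An idempotent $e\in\Lambda$ commuting with $\xi$ defines a direct summand $X_\xi(e)$ of $X_\xi$. It is the extension of $eB$ by $eA$ with class $e\xi e$.

If $e,f$ are orthogonal idempotents commuting with $\xi$, then
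\begin{equation}\label{extform}
\Ext(X_\xi(e),X_\xi(f))=fMe/[f\Lambda e,\xi],
\end{equation}
and the middle term of the class of $v\in fMe$ is $X_{\xi+v}(e+f)$. To see this, filter the complex (\ref{cplx}) for $X_\xi(e),X_\xi(f)$ by its blocks. The block of the pair $(eA,fB)$ is acyclic by assumption. The groups $\Ext(eA,fA)$ and $\Ext(eB,fB)$ vanish by the Krull--Schmidt theorem, because $A$ and $B$ are saturated. What remains is the cokernel of the connecting map
$$
\Hom(eA,fA)\oplus\Hom(eB,fB)\to\Ext(eB,fA),
$$
which is (\ref{extform}).

\subsection{}
A \textit{stage} consists of an element $\xi\in M$, a unital subalgebra $\cA=\Sigma\oplus\rad\cA$ of $\Lambda$ with a chosen semisimple subalgebra $\Sigma$, and an $\cA$-subbimodule $V\subset M$, subject to the following conditions.

\begin{itemize}
\item[(S1)] $[\Sigma,\xi]=0$, and $X_\xi(e)$ is a tree module for each primitive idempotent $e\in\Sigma$.
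\item[(S2)] $\cA=\{\lambda\in\Lambda:[\lambda,\eta]\in V\}$ for all $\eta\in\xi+V$.
\item[(S3)] $fMe=fVe+[f\Lambda e,\eta]$ for all $\eta\in\xi+V$ and all orthogonal idempotents $e,f\in\cA$ commuting with $\eta$.
\end{itemize}
For $\eta,e,f$ as in (S3), these conditions and (\ref{extform}) give
\begin{equation}\label{extstage}
\Ext(X_\eta(e),X_\eta(f))=fVe/[f\cA e,\eta].
\end{equation}

The choice $\xi=0$, $\cA=\Lambda$, $V=M$ is a stage. If $V=0$, then $\cA$ is the centralizer of $\xi$. A complete set of primitive orthogonal idempotents of $\Sigma$ then decomposes $X_\xi$ into indecomposable tree modules. By (\ref{extstage}) there are no extensions between different summands, so $X_\xi$ is a saturated forest. Thus it suffices to pass from a stage with $V\neq0$ to a stage with smaller $V$.

\subsection{}
Choose a maximal proper subbimodule $V'\subset V$, and denote reduction modulo $V'$ by a bar. The bimodule $\bar V$ is simple. So $\rad\cA$ annihilates it on both sides, and
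$$
\bar V\cong\Hom_k(W,W')
$$
for two simple factors $\End_k(W)$ and $\End_k(W')$ of $\Sigma$, possibly equal. The map $\partial:\cA\to\bar V$ given by $\lambda\mapsto\overline{[\lambda,\xi]}$ is a derivation vanishing on $\Sigma$. Hence it is a map of $\Sigma$-bimodules, and it is zero or surjective.

In each case below we choose $\xi'\in\xi+V$ and put
$$
\partial'\lambda=\overline{[\lambda,\xi']},\qquad\cA'=\ker\partial'\subset\cA .
$$
Then (S2) for $(\xi',\cA',V')$ follows from (S2) for the old stage, because $[\cA,V']\subset V'$. Similarly, (S3) follows from the old (S3) once we know that
\begin{equation}\label{need}
f\bar Ve=\partial'(f\cA e)\quad\textrm{for all orthogonal idempotents } e,f\in\cA'.
\end{equation}
As $\partial'$ is a map of $\cA'$-bimodules, (\ref{need}) holds whenever $\partial'$ is surjective. It remains to choose $\xi'$ and $\Sigma'$ so that (S1) and (\ref{need}) hold.

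\vspace{2mm}
\underline{Case 1}: $\partial$ is surjective. Take $\xi'=\xi$ and $\Sigma'=\Sigma$.

\vspace{2mm}
\underline{Case 2}: $\partial=0$ and the two factors are different. Choose idempotents $e\in\End_k(W)$ and $f\in\End_k(W')$ of rank one. By (\ref{extstage}), $\Ext(X_\xi(e),X_\xi(f))$ maps onto the line $f\bar Ve$. By Lemma \ref{elem} there is $v\in fVe$ which represents an elementary class and has $\bar v\neq0$. In particular $X_{\xi+v}(e+f)$ is a tree module.

The $\Sigma$-bimodule $\Sigma v\Sigma$ is simple and maps isomorphically onto $\bar V$. Let $u\in\Sigma v\Sigma$ correspond to a map $W\to W'$ of maximal rank, and put $\xi'=\xi+u$. Then $\partial'=[\,\cdot\,,\bar u]$ is surjective. We have $\cA'=Z\oplus\rad\cA$, where $Z$ is the centralizer of $u$ in $\Sigma$. Let $\Sigma'$ be a semisimple complement to the radical of $Z$. It commutes with $\xi'$.

Let $e'\in\Sigma'$ be a primitive idempotent. The indecomposable summands of a linear map are $k\to0$, $0\to k$ and an isomorphism $k\to k$. So there are two possibilities. Either $e'$ is primitive in $\Sigma$ and $e'ue'=0$, and then $X_{\xi'}(e')=X_\xi(e')$. Or the pair $(e',e'ue')$ is conjugate to $(e+f,v)$ by a unit of $\Sigma$, and then $X_{\xi'}(e')\cong X_{\xi+v}(e+f)$. This proves (S1).

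\vspace{2mm}
\underline{Case 3}: $\partial=0$ and the two factors coincide. Let $e_1,\dots,e_p$ be the diagonal matrix units of $\End_k(W)$, and put $f_j=e_1+\dots+e_j$. We construct $u_j\in f_jVf_j$ such that $\bar u_j$ is a single nilpotent Jordan block on $f_jW$ and $X_{\xi+u_j}(f_j)$ is a tree module.

Take $u_1=0$. Given $u_j$ with $j<p$, put $\eta=\xi+u_j$. By (\ref{extstage}), the space $\Ext(X_\eta(e_{j+1}),X_\eta(f_j))$ maps onto the line
$$
\Hom_k(e_{j+1}W,\ f_jW/\bar u_jW).
$$
Choose $v\in f_jVe_{j+1}$ representing an elementary class with non-zero image in this line. Then $u_{j+1}=u_j+v$ has the required properties.

Put $\xi'=\xi+u_p$. The algebra $\cA'$ is obtained from $\cA$ by replacing the factor $\End_k(W)$ with the local algebra $k[\bar u_p]$. Let $\Sigma'$ be the product of $kf_p$ and the other factors of $\Sigma$. Then (S1) holds. Of two orthogonal idempotents $e,f\in\cA'$, at least one acts on $W$ by zero. Thus $f\bar Ve=0$ and (\ref{need}) holds.

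Proposition \ref{glue} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{condth}}\label{condsec}
\subsection{}
We replace the system of conditions by a segment of weights. The filtration of Lemma \ref{filt} below is of Harder--Narasimhan type; compare the filtrations attached to weights in \cite{BKT}. In this section a module is called \textit{small} if it is non-zero and has dimension $\leq\alpha$.

\begin{Lemma}\label{weights}
There are weights $\theta_s=(1-s)\theta_0+s\theta_1$, $0\leq s\leq1$, with the following properties for all small modules $N$.
\begin{itemize}
\item[(a)] If $\Hom(T_j,N)=0$ for all $j$, then $\theta_0(N)<0$. If $\Hom(N,P_j)=0$ for all $j$, then $\theta_1(N)>0$.
\item[(b)] If $N$ is a quotient of some $T_j$, then $\theta_s(N)>0$ for all $s$. If $N$ is a submodule of some $P_j$, then $\theta_s(N)<0$ for all $s$.
\item[(c)] For each $s$, the dimension vectors $\gamma\leq\alpha$ with $\theta_s(\gamma)=0$ are proportional to each other.
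\end{itemize}
\end{Lemma}
\begin{proof}
Write $|N|$ for the total dimension, and put
$$
\theta_0(N)=\sum_jC^j\langle T_j,N\rangle-\epsilon|N|,\qquad
\theta_1(N)=-\sum_jC^j\langle N,P_j\rangle+\epsilon|N|,
$$
where $C$ is large and $\epsilon>0$ is small. Property (a) is clear.

Let $N$ be a small quotient of $T_j$. By (\ref{semi}), $\Ext(T_i,N)=0$ for $i\geq j$. So $\langle T_i,N\rangle\geq0$ for $i>j$, and $\langle T_j,N\rangle\geq1$. The numbers $\langle T_i,N\rangle$ with $i<j$ are bounded in terms of $\alpha$. Hence $\theta_0(N)>0$. The image of a non-zero map $N\to P_i$ would be a small conflict, so $\theta_1(N)>0$ by (a). This gives the first half of (b). The second half is dual.

Properties (a) and (b) amount to finitely many strict inequalities on $\theta_0$ and $\theta_1$. After a small perturbation we may therefore assume that $\theta_0(\gamma)\theta_1(\gamma')\neq\theta_1(\gamma)\theta_0(\gamma')$ for all non-proportional dimension vectors $\gamma,\gamma'\leq\alpha$. This gives (c).
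\end{proof}

\begin{Lemma}\label{homvan}
Every small $\theta_s$-semistable module $N$ satisfies the system. If $N'$ is small and $\theta_{s'}$-semistable with $s<s'$, then $\Hom(N,N')=0$.
\end{Lemma}
\begin{proof}
The first statement follows from (b). Let $I$ be the image of a non-zero map $N\to N'$. Then $\theta_s(I)\geq0\geq\theta_{s'}(I)$. Since $I\subset N'$, we also have $\theta_0(I)<0$ by (a). No affine function has these signs at $0\leq s<s'$.
\end{proof}

\begin{Lemma}\label{filt}
A small module $X$ which satisfies the system has a filtration $0=X_0\subset X_1\subset\dots\subset X_m=X$ with non-zero $\theta_{s_i}$-semistable factors $X_i/X_{i-1}$, where $s_1<\dots<s_m$.
\end{Lemma}
\begin{proof}
By (a), $\theta_0$ is negative on all non-zero submodules of $X$, and $\theta_1(X)>0$. Let $s_1$ be the least $s$ for which $\theta_s$ vanishes on some non-zero submodule. Let $X_1$ be such a submodule of maximal total dimension. Then $\theta_{s_1}\leq0$ on all submodules of $X$, so $X_1$ is $\theta_{s_1}$-semistable.

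By maximality, $\theta_{s_1}$ is negative on all non-zero submodules of $X/X_1$. By (b), $\Hom(T_j,X/X_1)=0$ for all $j$, and so $X/X_1$ satisfies the system. By (a), $\theta_0$ is also negative on these submodules, and hence so is $\theta_s$ for all $s\leq s_1$. We continue with $X/X_1$.
\end{proof}

\subsection{}
The modules satisfying the system form a non-empty open subset of $R(\alpha)$. Lemma \ref{filt} assigns to each of them a sequence $(\beta_1,\dots,\beta_m)$ of dimension vectors of factors. Only finitely many sequences occur. For each of them, the modules having some filtration with factors of these dimensions form a closed subset of $R(\alpha)$. So for one of the sequences which occur this subset is all of $R(\alpha)$. We fix this sequence and the corresponding numbers $s_1<\dots<s_m$.

As in \cite{Sch}, the variety of pairs consisting of a module and such a filtration is a vector bundle over a flag variety, and its dimension is
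$$
\dim R(\alpha)+\sum_{i<j}\langle\beta_i,\beta_j\rangle .
$$
It maps onto $R(\alpha)$, so the sum is non-negative. By Lemma \ref{homvan} each of its terms is non-positive. Hence
\begin{equation}\label{zero}
\langle\beta_i,\beta_j\rangle=0\qquad\textrm{for } i<j.
\end{equation}

By (c) and Lemma \ref{ssforest}, there are $\theta_{s_i}$-semistable saturated forests $N_i$ of dimension $\beta_i$. Lemma \ref{homvan} and (\ref{zero}) give
$$
\Hom(N_i,N_j)=0=\Ext(N_i,N_j)\qquad\textrm{for } i<j.
$$
Starting from $Y_1=N_1$, we can therefore apply Proposition \ref{glue} repeatedly to get saturated forests $Y_i$ and exact sequences $0\to Y_{i-1}\to Y_i\to N_i\to0$. Each $N_i$ satisfies the system, and so does the iterated extension $Y_m$. It has dimension $\alpha$. The last assertion of the theorem follows from Lemma \ref{schur}. \hfill$\Box$

\section{Proof of Theorem \ref{mainth}}\label{towersec}
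\subsection{}
The terms of a tower may have extensions in both directions, so they need not form a system of conditions. The point of this section is that they give one when the conditions (\ref{orth}) are pulled back to the bottom of the tower.

Fix an exceptional module $S$. The modules $N$ with $\Ext(N,S)=0$ are closed under submodules and extensions, so they form a torsion-free class. We denote by $T^\flat$ the largest quotient of a module $T$ in this class. Dually, the modules $N$ with $\Ext(S,N)=0$ form a torsion class. We denote by $P_\flat$ the largest submodule of $P$ in this class.

\begin{Lemma}\label{flat}
Let $X$ satisfy (\ref{orth}).
\begin{itemize}
\item[(a)] If $\Hom(T,S)=0$, then $\Hom(T,\sigma_SX)\cong\Hom(T^\flat,X)$. If $\Hom(S,P)=0$, then $\Hom(\sigma_SX,P)\cong\Hom(X,P_\flat)$.
\item[(b)] If $\Ext(Y,Z)=0$, then $\Ext(Y^\flat,Z^\flat)=0=\Ext(Y_\flat,Z_\flat)$.
\end{itemize}
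\end{Lemma}
\begin{proof}
By (\ref{sigma}) and (\ref{univ}),
$$
\Hom(T,\sigma_SX)=\Hom(T,X')=\Hom(T^\flat,X').
$$
As $\Hom(T^\flat,S)=0=\Ext(T^\flat,S)$, the last space is isomorphic to $\Hom(T^\flat,X)$. The second half of (a) is dual, with $X''$ in place of $X'$.

For (b), let $K$ be the kernel of $Y\to Y^\flat$. It is torsion, so $\Hom(K,Z^\flat)=0$. Thus $\Ext(Y^\flat,Z^\flat)$ embeds in $\Ext(Y,Z^\flat)$, which is a quotient of $\Ext(Y,Z)=0$. The second half is dual.
\end{proof}

\subsection{}
Let $X_0,\dots,X_r$ be as in the definition of a tower, and put $\alpha_j=\dv X_j$.

\begin{Proposition}\label{pull}
For each $0\leq j\leq r$ there is a system of conditions $(T_i,P_i)_{j<i\leq r}$ with the following properties.

($\star$) A module $Y$ of dimension $\alpha_j$ satisfies it if and only if $\sigma_{S_r}\cdots\sigma_{S_{j+1}}Y$ is defined.

($\star\star$) If $\Hom(T_i,P_l)\neq0$, then $i=l$, $T_i=P_i=S_i$, and $\Ext(S_i,S_h)=0=\Ext(S_h,S_i)$ for all $j<h<i$.
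\end{Proposition}
\begin{proof}
We use descending induction, starting from the empty system for $j=r$. Suppose that the system for some $j\geq1$ is given, and put $S=S_j$. For $j-1$ we take
\begin{equation}\label{newsys}
(S,T_{j+1}^\flat,\dots,T_r^\flat),\qquad(S,(P_{j+1})_\flat,\dots,(P_r)_\flat).
\end{equation}
Condition (\ref{semi}) holds by Lemma \ref{flat}(b) and because the groups $\Ext(S,S)$, $\Ext(T_i^\flat,S)$ and $\Ext(S,(P_i)_\flat)$ vanish.

The module $X_j$ satisfies the old system. Since the step is two-sided, $S$ is a submodule and a quotient of $X_j$. Therefore
\begin{equation}\label{nohom}
\Hom(T_i,S)=0=\Hom(S,P_i)\qquad\textrm{for all } i>j.
\end{equation}
By Lemma \ref{flat}(a), a module $Y$ of dimension $\alpha_{j-1}$ satisfies (\ref{newsys}) if and only if $\sigma_SY$ is defined and satisfies the old system. As $\sigma_SY$ has dimension $\alpha_j$, this proves ($\star$).

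By (\ref{nohom}) there are no non-zero maps $T_i^\flat\to S$ or $S\to(P_l)_\flat$. A non-zero map $T_i^\flat\to(P_l)_\flat$ gives a non-zero map $T_i\to P_l$. Then $i=l$ and $T_i=P_i=S_i$, so the composition
$$
S_i\twoheadrightarrow T_i^\flat\to(P_i)_\flat\hookrightarrow S_i
$$
is a non-zero scalar. It follows that $T_i^\flat=S_i=(P_i)_\flat$, which means that $\Ext(S_i,S)=0=\Ext(S,S_i)$. This proves ($\star\star$).
\end{proof}

\subsection{}
Consider the system of Proposition \ref{pull} for $j=0$. It is satisfied by $X_0$. By ($\star\star$), each of its conflicts is an unlinked term of the tower. So there is no conflict of dimension $\leq\alpha$. Theorem \ref{condth} gives an indecomposable tree module $Y_0$ of dimension $\alpha$ which satisfies the system.

By ($\star$), all the modules $Y_j=\sigma_{S_j}Y_{j-1}$ are defined. They are indecomposable. By Lemma \ref{elem}, both extensions in (\ref{sigma}) can be formed with bases of elementary classes, so each $Y_j$ is a tree module. The module $Y_r$ has dimension $s_{S_r}\cdots s_{S_1}(\alpha)$. The theorem is proved. \hfill$\Box$

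\section{Examples}
\subsection{}
The first example shows that one cannot in general choose a tree module $Y_0$ which satisfies (\ref{orth}) for all the terms of a tower at once.

Let $Q$ be the subspace quiver with one sink and $77$ sources. The sources are $1,\dots,7$, together with two further sources for each three-element subset $J\subset\{1,\dots,7\}$. Let $\alpha$ equal $2$ at the sink, $1$ at the sources $1,\dots,7$, and $0$ elsewhere. This is the imaginary Schur root of seven lines in a plane.

Let $S_J$ be the indecomposable module which is one-dimensional at the sink, at the four sources in $\{1,\dots,7\}\setminus J$ and at the two sources assigned to $J$, and is zero elsewhere. It is exceptional, and $\dv S_J\not\leq\alpha$. A general module $X_0$ of dimension $\alpha$ satisfies (\ref{orth}) for every $S_J$, and
$$
\langle S_J,X_0\rangle=-6,\qquad\langle X_0,S_J\rangle=-1.
$$
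For $J\neq J'$ we have $\Hom(S_{J'},S_J)=0$ and $\Ext(S_{J'},S_J)\neq0$. With respect to $S=S_J$, the module $S_{J'}^\flat$ is a sum of simple modules at sources, and $(S_{J'})_\flat=0$.

All arrows act injectively on iterated extensions of $X_0$ and the $S_J$, so these extensions admit no non-zero maps from $S_{J'}^\flat$. Lemma \ref{flat}(a) now shows that every sequence $S_{J_1},\dots,S_{J_r}$ with $J_i\neq J_{i+1}$ is a tower over $\alpha$. Only its first term is unlinked. Theorem \ref{mainth} applies to all these towers.

On the other hand, the coefficient quiver of a tree module of dimension $\alpha$ has eight arrows. So six of the seven lines are coordinate axes, and three of these coincide. If they are labelled by $J$, the module has a non-zero map to $S_J$.

\subsection{}\label{sharp}
The assumption on conflicts in Theorem \ref{condth} cannot be dropped. Let $Q$ have vertices $1,2,3$, three arrows $1\to2$ and three arrows $2\to3$. Let $\alpha=(1,2,1)$, and let $T_1=P_1=S$ be the simple module at the vertex $2$.

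A module of dimension $\alpha$ is a pair of maps $k^3\to k^2\to k^3$. It satisfies (\ref{orth}) if and only if both maps have rank $2$. Such a module has only scalar endomorphisms, so $\alpha$ is a Schur root, and $S$ is a tower of length one over $\alpha$. But such a module has at least four non-zero matrix entries in any basis, whereas a tree on four vertices has three edges. Thus $\sigma_S$ cannot be applied to any tree module of dimension $\alpha$. Removing the restriction in Theorem \ref{mainth} therefore requires a construction other than applying the functors to a tree module.

\end{document}
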